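\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\Fr}{{\rm F}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sfP}{\mathsf P}
\newcommand{\bX}{{\bf X}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\ttr}{\mathtt r}
\newcommand{\ttR}{\mathtt R}
\newcommand{\rmi}{{\rm i}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{As}[Th]{Assumption}

\title{A short proof of dimension-free concentration\\ for the Frobenius error of the sample covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puchkin, Noskov and Spokoiny showed that the squared Frobenius error of the sample covariance stays within $\mathcal O(\Tr(\Sigma^2)/n)$ of its mean with high probability. We prove their upper and lower deviation bounds from scratch in about two pages. The argument needs no peeling, no fourth derivative of the cumulant generating function, and no complex logarithm. The constants are no worse, the upper bound holds for smaller samples, and the lower bound holds for every sample size. We also correct a scaling slip in one hypothesis of the original upper bound.
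\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\bX,\bX_1,\dots,\bX_n\in\R^d$ be independent and identically distributed, with mean zero and invertible covariance matrix $\Sigma$. The accuracy of the estimate
\[
    \widehat\Sigma=\frac1n\sum_{i=1}^n\bX_i\bX_i^\top
\]
is governed by the effective rank $\ttr(\Sigma)=\Tr(\Sigma)/\|\Sigma\|$, which may be far smaller than $d$. For sub-Gaussian data, \citet{koltchinskii17} showed this in the operator norm and \citet{bunea15} in the Frobenius norm. Recently, \citet{chen26} found the sharp order of all moments of the Frobenius error over the sub-Gaussian class. These results hold up to constant factors, so they do not describe the smaller fluctuations of the error around its mean.

Those fluctuations are the subject of \citet*{pns25}. They assume a moment bound for quadratic forms of $\Sigma^{-1/2}\bX$. If its parameters are treated as constants, their Theorems 2.4 and 2.6 say that
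\begin{equation}
    \label{eq:two_sided}
    \left|\|\widehat\Sigma-\Sigma\|_\Fr^2-\E\|\widehat\Sigma-\Sigma\|_\Fr^2\right|
    \lesssim\frac{\|\Sigma\|^2}{n}\left(\ttr(\Sigma^2)\sqrt t\vee t\right)
\end{equation}
with probability at least $1-e^{-t}$, whenever $t\geq1$ and $n\gtrsim\ttr(\Sigma)^6+\ttr(\Sigma)^2t^2$. The two proofs rest on eight lemmas. For the upper tail, the authors expand a cumulant generating function to fourth order, symmetrize the cubic term, bound a restricted exponential moment, and remove the restriction by peeling over infinitely many shells. For the lower tail, they keep a characteristic function away from zero and estimate the fourth derivative of its logarithm.

There are related results for general random vectors. \citet{spokoiny23a} treats sub-Gaussian vectors by Laplace approximation. \citet{spokoiny23b} allows sub-exponential tails, centers the upper bound at the trace of a variance proxy, and gives an application to the Frobenius loss. \citet[Theorem B.17]{spokoiny24} bounds the lower tail for sums with four moments when $n$ exceeds a multiple of an effective dimension.

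\bigskip
\noindent\textbf{Contribution.}\quad
We give a short proof of both theorems of \citet{pns25}, including their explicit constants. One hypothesis of their upper bound has to be rescaled, since the printed statement can fail when $\|\Sigma\|$ is small (Proposition~\ref{prop:scaling}). As in their paper, we start from the identities
\[
    e^{s\|S\|_\Fr^2}=\E_G\,e^{\langle G,S\rangle},
    \qquad
    e^{-s\|S\|_\Fr^2}=\E_G\,e^{\rmi\langle G,S\rangle},
\]
where $S$ is a multiple of $\widehat\Sigma-\Sigma$ and $G$ has independent $\mathcal N(0,2s)$ entries. Three observations then remove most of the work.
\begin{enumerate}
    \item Since $S$ is only sub-exponential, $G$ must be restricted to an ellipsoid in the first identity. The restricted integral is nondecreasing along rays in $S$. It therefore suffices to estimate it on the sphere that bounds the deviation event. One application of Markov's inequality then replaces the peeling.
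    \item On that ellipsoid, the cubic Taylor remainder is at most $t/2$. It can be taken out of the integral as a constant, so neither the fourth-order term nor the symmetrization is needed.
    \item In the second identity, only the modulus of the characteristic function matters. Its square is the mean of a cosine, which a quartic polynomial bounds on the whole line. No logarithm and no condition on $n$ are needed.
\end{enumerate}

The tools themselves are known. Gaussian linearization is used for quadratic forms by \citet{hsu12}, and its restricted form by \citet{spokoiny13} and \citet[Lemma 4.1]{pns25}. The closest precedent for the first observation is the trimming lemma in \citet[proof of Theorem 2.1]{spokoiny23b}. It uses the same monotonicity of $\cosh$, although a peeling argument still follows it there. The cosine bound is a textbook step in proofs of the Berry--Esseen theorem \citep[Chapter V]{petrov75}. From \citet{pns25} we also keep the variance computation in Lemma~\ref{lem:gaussian} and the splitting of the second integral according to the size of $G$. Everything we use is proved below.

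\bigskip
\noindent\textbf{Notation.}\quad
We regard $\R^{d\times d}$ as a Euclidean space with inner product $\langle U,V\rangle=\Tr(U^\top V)$ and norm $\|\cdot\|_\Fr$. For a positive semidefinite operator $A$ on this space, $\|U\|_A^2=\langle U,AU\rangle$. The operator norm is $\|\cdot\|$, and $\preceq$ is the semidefinite order. We write $a\vee b=\max\{a,b\}$, and $\lesssim$ hides a constant factor.

\bigskip
\noindent\textbf{Paper structure.}\quad
Section~\ref{sec:main} states the two bounds and compares them with the original ones. Section~\ref{sec:proofs} proves them. The only auxiliary lemma is verified in Appendix~\ref{sec:appendix}.

\section{Main results}
\label{sec:main}

Put $\bxi=\Sigma^{-1/2}\bX$ and, for $\alpha>0$,
\[
    v_\alpha=\frac{\ttr(\Sigma^2)^2}{\alpha}+\ttr(\Sigma^4).
\]
If $\E e^{\bxi^\top U\bxi}$ is finite, define the tilted expectation $\sfP_Uf(\bxi)=\E\big[f(\bxi)e^{\bxi^\top U\bxi}\big]/\E e^{\bxi^\top U\bxi}$. Both assumptions of this section are those of \citet{pns25}.

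\begin{As}
    \label{as:tilted}
    There are $\tau,\rho_{\max}>0$ such that, whenever $\|U\|_\Fr\leq\rho_{\max}$, the expectation $\sfP_U$ is defined and
    \[
        \sfP_U\big(\bxi^\top V\bxi-\sfP_U\,\bxi^\top V\bxi\big)^4\leq\tau^2\|V\|_\Fr^4
        \quad\text{for all }V\in\R^{d\times d}.
    \]
\end{As}

\begin{Th}
    \label{th:upper}
    Let Assumption~\ref{as:tilted} hold. For $t>0$, define $x,b>0$ by
    \[
        x=4\sqrt{v_\tau t}\vee16et,
        \qquad
        b^2=\frac{4et}{x}\big(\ttr(\Sigma)^2+3t\big).
    \]
    If
    \begin{equation}
        \label{eq:conditions}
        b\leq\rho_{\max}\sqrt{\tau n}
        \quad\text{and}\quad
        b^3\leq3t\sqrt n,
    \end{equation}
    then
    \[
        \p\left(\|\widehat\Sigma-\Sigma\|_\Fr^2-\E\|\widehat\Sigma-\Sigma\|_\Fr^2\geq\frac{\tau\|\Sigma\|^2x}{n}\right)\leq2e^{-t}.
    \]
\end{Th}

For fixed $\tau$ and $\rho_{\max}$, the conditions \eqref{eq:conditions} hold once $n\gtrsim\ttr(\Sigma)^6/t^2+t$. Thus $t$ may be of order $n$, whereas the original conditions force $t\lesssim\sqrt n/\ttr(\Sigma)$. For $\Sigma=I_d$ and fixed $t$, they require $n\gtrsim d^3$ in place of $n\gtrsim d^6$. The original form of the bound is a special case.

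\begin{Co}[{\citealp[Theorem 2.4]{pns25}}]
    \label{co:original}
    Let Assumption~\ref{as:tilted} hold, let $\delta\in(0,1)$, and put
    \[
        \ttR=\frac{3\ttr(\Sigma)}{2\sqrt2}+\frac12\sqrt{\ttr(\Sigma^2)}+2\sqrt{e\log(3/\delta)}.
    \]
    If
    \begin{equation}
        \label{eq:original_conditions}
        \frac{\ttR}{2\sqrt\tau}\leq\rho_{\max}\sqrt n
        \quad\text{and}\quad
        \ttr(\Sigma)^2\,\ttR^2\left(\frac{\ttR^2}4+3\right)\leq36n,
    \end{equation}
    then, with probability at least $1-\delta$,
    \begin{multline}
        \label{eq:original_upper}
        \|\widehat\Sigma-\Sigma\|_\Fr^2-\E\|\widehat\Sigma-\Sigma\|_\Fr^2\\
        <\frac{4\|\Sigma\|^2}{n}\max\left\{\sqrt{2\big(\tau\ttr(\Sigma^2)^2+\tau^2\ttr(\Sigma^4)\big)\log(3/\delta)},\;4e\tau\log(3/\delta)\right\}.
    \end{multline}
\end{Co}

In arXiv:2308.14739, it is also assumed that $\tau\geq2$, and the first condition in \eqref{eq:original_conditions} is printed as
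\begin{equation}
    \label{eq:printed}
    \|\Sigma\|\,\ttR\leq\rho_{\max}\sqrt n.
\end{equation}
This implies our condition whenever $\|\Sigma\|\geq1/(2\sqrt\tau)$, in particular under the normalization $\|\Sigma\|=1$. However, shrinking $\bX$ makes \eqref{eq:printed} automatic and changes neither the other hypotheses nor the conclusion. The slip is a factor $\sqrt\lambda\leq1/(2\sqrt\tau\|\Sigma\|)$ missing from the first hypothesis of their Lemma 4.4. Inserting this bound on the factor turns \eqref{eq:printed} into exactly our condition. Some correction is unavoidable.

\begin{Prop}
    \label{prop:scaling}
    Corollary~\ref{co:original} becomes false, already for $d=1$ and $\tau=2$, if the first condition in \eqref{eq:original_conditions} is replaced by \eqref{eq:printed}.
\end{Prop}

For the lower tail, only the case $U=0$ of Assumption~\ref{as:tilted} is needed.

\begin{As}
    \label{as:fourth}
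    There is $\alpha>0$ such that $\E\big(\bxi^\top V\bxi-\Tr(V)\big)^4\leq\alpha^2\|V\|_\Fr^4$ for all $V\in\R^{d\times d}$.
\end{As}

\begin{Th}
    \label{th:lower}
    Let Assumption~\ref{as:fourth} hold. For any $n\geq1$ and $t>0$, put $w=v_\alpha+3\ttr(\Sigma)^4/n$ and $x=\sqrt{8wt}\vee8t$. Then
    \[
        \p\left(\|\widehat\Sigma-\Sigma\|_\Fr^2-\E\|\widehat\Sigma-\Sigma\|_\Fr^2\leq-\frac{\alpha\|\Sigma\|^2x}{n}\right)\leq2e^{-t}.
    \]
\end{Th}

This contains \citet[Theorem 2.6]{pns25}. That theorem imposes two conditions on $n$, has $5e^{-t}$ on the right, and has $\sqrt{32\mathfrak Rt}\vee8\alpha t$ in place of $\alpha x$, where
\[
    \mathfrak R=\alpha^2v_\alpha+\frac{15\alpha^2\ttr(\Sigma)^4}{2n}+\frac{5\alpha\,\ttr(\Sigma^2)\ttr(\Sigma)^4}{n}\geq\alpha^2w.
\]
Theorems~\ref{th:upper} and~\ref{th:lower} together give \eqref{eq:two_sided}, because $\ttr(\Sigma^4)\leq\ttr(\Sigma^2)^2$ and $\ttr(\Sigma)^4\lesssim n$ in its range.

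\section{Proofs}
\label{sec:proofs}

Both theorems are invariant under rescaling of $\bX$, so in their proofs we take $\|\Sigma\|=1$. In Theorem~\ref{th:upper} we set $\alpha=\tau$, so that Assumption~\ref{as:fourth} holds in both cases. Write $r=\ttr(\Sigma)$, $v=v_\alpha$, and
\[
    Y=\frac{\bX\bX^\top-\Sigma}{\sqrt\alpha},
    \qquad
    S=\sqrt{\frac n\alpha}\,\big(\widehat\Sigma-\Sigma\big),
    \qquad
    m=\E\|S\|_\Fr^2.
\]
Then $\sqrt n\,S$ is a sum of $n$ independent copies of $Y$. We have to bound $\p(\|S\|_\Fr^2\geq m+x)$ and $\p(\|S\|_\Fr^2\leq m-x)$.

Let $C$ be the common covariance operator of $Y$ and $S$, so that $\|U\|_C^2=\E\langle U,Y\rangle^2$. Let $B$ be the operator $U\mapsto\Sigma U\Sigma$, whose eigenvalues are the pairwise products of those of $\Sigma$. For $V=\Sigma^{1/2}U\Sigma^{1/2}/\sqrt\alpha$, we have
\begin{equation}
    \label{eq:marginal}
    \langle U,Y\rangle=\bxi^\top V\bxi-\Tr(V),
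    \qquad
    \alpha\|V\|_\Fr^2=\|U\|_B^2.
\end{equation}
Assumption~\ref{as:fourth} therefore reads $\E\langle U,Y\rangle^4\leq\|U\|_B^4$. In particular,
\begin{equation}
    \label{eq:order}
    0\preceq C\preceq B\preceq I,
    \qquad
    m=\Tr(C)\leq\Tr(B)=r^2.
\end{equation}
Finally, let $\Gamma\in\R^{d\times d}$ be independent of the sample, with independent $\mathcal N(0,1)$ entries.

\begin{Lem}
    \label{lem:gaussian}
    We have $\E e^{s\|\Gamma\|_C^2}\leq e^{sm+2s^2v}$ for $|s|\leq1/4$, and $\E e^{\|\Gamma\|_B^2/4}\leq e^{3r^2/8}$.
\end{Lem}

This is the usual chi-square computation, as in \citet{laurent00}. It is written out in Appendix~\ref{sec:appendix}.

\subsection{Proof of Theorem \ref{th:upper}}

Take $s=2t/x$. The definitions of $x$ and $b$ give
\[
    s\leq\frac1{8e},\qquad 2s^2v\leq\frac t2,\qquad b^2=2es(r^2+3t).
\]
Put $G=\sqrt{2s}\,\Gamma$. We shall apply Markov's inequality to $F(S)$, where
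\[
    F(M)=\E\left[e^{\langle G,M\rangle}\ind(\|G\|_B<b)\right]
    =\E\big[\cosh\langle G,M\rangle\,\ind(\|G\|_B<b)\big],
    \qquad M\in\R^{d\times d}.
\]
The two expressions agree because $G$ and $-G$ have the same law.

\medskip
\noindent\textbf{Step 1: $F$ is large outside a ball.}\quad
Let $\|M\|_\Fr^2=m+x$. Completing the square in the Gaussian density gives
\[
    F(M)=e^{s(m+x)}\,\p\big(\|G+2sM\|_B<b\big).
\]
The last probability is at least $1/2$ by Markov's inequality, since \eqref{eq:order} yields
\[
    \E\|G+2sM\|_B^2\leq2sr^2+4s^2(r^2+x)=s\big((2+4s)r^2+8t\big)\leq es(r^2+3t)=\frac{b^2}2.
\]
The formula with $\cosh$ shows that $F(\lambda M)\geq F(M)$ for $\lambda\geq1$. Hence
\begin{equation}
    \label{eq:F_large}
    F(M)\geq\tfrac12e^{s(m+x)}
    \quad\text{whenever}\quad
    \|M\|_\Fr^2\geq m+x.
\end{equation}

\medskip
\noindent\textbf{Step 2: the mean of $F(S)$.}\quad
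Fix $U$ with $\|U\|_B<b$, take $V$ as in \eqref{eq:marginal}, and let $k(\theta)=\log\E e^{\theta\langle U,Y\rangle}$. For $0\leq\theta\leq n^{-1/2}$, the first condition in \eqref{eq:conditions} gives $\|\theta V\|_\Fr<\rho_{\max}$. So $k$ is smooth there, and $k'''(\theta)$ is the third central moment of $\bxi^\top V\bxi$ under $\sfP_{\theta V}$. By Assumption~\ref{as:tilted} and H\"older's inequality,
\[
    |k'''(\theta)|\leq\big(\tau^2\|V\|_\Fr^4\big)^{3/4}=\|U\|_B^3\leq b^3.
\]
Also $k(0)=k'(0)=0$ and $k''(0)=\|U\|_C^2$. Taylor's formula and the second condition in \eqref{eq:conditions} give
\[
    \log\E e^{\langle U,S\rangle}=n\,k(n^{-1/2})\leq\frac{\|U\|_C^2}2+\frac{b^3}{6\sqrt n}\leq\frac{\|U\|_C^2}2+\frac t2.
\]
Substitute $U=G$ and integrate over $\{\|G\|_B<b\}$. By Fubini's theorem and Lemma~\ref{lem:gaussian},
\[
    \E F(S)\leq e^{t/2}\,\E e^{s\|\Gamma\|_C^2}\leq e^{t/2+sm+2s^2v}\leq e^{sm+t}.
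\]
Together with \eqref{eq:F_large}, this yields
\[
    \p\big(\|S\|_\Fr^2\geq m+x\big)\leq2e^{-s(m+x)}\,\E F(S)\leq2e^{t-sx}=2e^{-t}.
    \tag*{$\square$}
\]

\subsection{Proof of Corollary \ref{co:original}}

Apply Theorem~\ref{th:upper} with $t=\log(3/\delta)>1$. Since $4b^2\leq r^2+3t$ and $r\geq1$, we have both $b\leq\ttR/2$ and $b\leq rt$. The conditions \eqref{eq:original_conditions} then give
\[
    b\leq\ttR/2\leq\rho_{\max}\sqrt{\tau n},
    \qquad
    b^3\leq t\,r\ttR^2/4\leq3t\sqrt n,
\]
which is \eqref{eq:conditions}. Finally, $2e^{-t}<\delta$, and $\tau\|\Sigma\|^2x/n$ is at most the right-hand side of \eqref{eq:original_upper}.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:scaling}}

Let $n$ be large and $\delta=n^{-4}$. Take $\xi=\varepsilon\sqrt{1+n(\beta-\delta)}$, where $\beta$ is a Bernoulli variable with mean $\delta$ and $\varepsilon$ is an independent uniform sign. Then $\E\xi=0$, $\E\xi^2=1$, and $\E(\xi^2-1)^4\leq n^4\delta=1$. As $\xi$ is bounded, its tilted moments are continuous in $U$. So Assumption~\ref{as:tilted} holds with $\tau=2$ and some $\rho_{\max}>0$. The second condition in \eqref{eq:original_conditions} holds because $\ttR=\mathcal O(\sqrt{\log n})$. Choose the scalar $\Sigma>0$ so small that \eqref{eq:printed} holds too, and let $X=\Sigma^{1/2}\xi$.

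The variable $\widehat\Sigma/\Sigma-1=\sum_{i=1}^n(\beta_i-\delta)$ has second moment at most $n^{-3}$. It is at least $1-n^{-3}$ with probability $1-(1-\delta)^n>\delta$. On this event, the left-hand side of \eqref{eq:original_upper} exceeds $\Sigma^2/2$, while the right-hand side is $\mathcal O(\Sigma^2\log(n)/n)$.\hfill$\square$

\subsection{Proof of Theorem \ref{th:lower}}

Take again $s=2t/x$. This time $s\leq1/4$ and $2s^2w\leq t$.

\medskip
\noindent\textbf{Step 1: the characteristic function.}\quad
Let $\eta=\langle U,Y\rangle$ and let $\eta'$ be an independent copy. Then $\E(\eta-\eta')^2=2\|U\|_C^2$ and $\E(\eta-\eta')^4=2\E\eta^4+6(\E\eta^2)^2\leq8\|U\|_B^4$. Since $\cos y\leq1-y^2/2+y^4/24$ for all real $y$,
\[
    \big|\E e^{\rmi\eta/\sqrt n}\big|^2=\E\cos\frac{\eta-\eta'}{\sqrt n}\leq1-\frac{\|U\|_C^2}{n}+\frac{\|U\|_B^4}{3n^2}.
\]
Use $1+y\leq e^y$ and raise both sides to the power $n/2$. For every $U$, we obtain
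\begin{equation}
    \label{eq:characteristic}
    \big|\E e^{\rmi\langle U,S\rangle}\big|\leq\exp\left\{-\frac{\|U\|_C^2}2+\frac{\|U\|_B^4}{6n}\right\}.
\end{equation}

\medskip
\noindent\textbf{Step 2: Gaussian integration.}\quad
We have $\E e^{-s\|S\|_\Fr^2}=\E e^{\rmi\sqrt{2s}\langle\Gamma,S\rangle}$. Condition on $\Gamma$. Bound the modulus of the conditional expectation by \eqref{eq:characteristic} if $\|\Gamma\|_B^2\leq3r^2$, and by $1$ otherwise. This gives
\[
    \E e^{-s\|S\|_\Fr^2}\leq e^{6s^2r^4/n}\,\E e^{-s\|\Gamma\|_C^2}+\p\big(\|\Gamma\|_B^2>3r^2\big).
\]
By Lemma~\ref{lem:gaussian}, the first term is at most $e^{-sm+2s^2w}\leq e^{-sm+t}$. By the same lemma and Markov's inequality, the second is at most $e^{-3r^2/8}$. This does not exceed $e^{-sm}$, since $sm\leq r^2/4$. Therefore
\[
    \p\big(\|S\|_\Fr^2\leq m-x\big)\leq e^{s(m-x)}\,\E e^{-s\|S\|_\Fr^2}\leq2e^{t-sx}=2e^{-t}.
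    \tag*{$\square$}
\]

\appendix

\section{Proof of Lemma \ref{lem:gaussian}}
\label{sec:appendix}

Let $0\preceq A\preceq I$ have eigenvalues $a_j$, and let $|s|\leq1/4$. Since $-\log(1-y)\leq y+y^2$ for $|y|\leq1/2$,
\[
    \E e^{s\|\Gamma\|_A^2}=\prod_j(1-2sa_j)^{-1/2}\leq\exp\big\{s\Tr(A)+2s^2\Tr(A^2)\big\}.
\]
Taking $A=B$ and $s=1/4$ gives the second claim, because $\Tr(B^2)\leq\Tr(B)=r^2$. For the first claim, take $A=C$ and note that
\[
    \Tr(C^2)\leq\Tr(BC)=\E\|Y\|_B^2=\frac{\E(\bX^\top\Sigma\bX)^2-\Tr(\Sigma^4)}{\alpha}\leq\frac{\Tr(\Sigma^2)^2}{\alpha}+\Tr(\Sigma^4)=v.
\]
The last inequality holds because $\bX^\top\Sigma\bX=\bxi^\top\Sigma^2\bxi$ has mean $\Tr(\Sigma^2)$ and, by Assumption~\ref{as:fourth}, variance at most $\alpha\Tr(\Sigma^4)$.\hfill$\square$

\end{document}
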